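\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\jy}{\langle y\rangle}

\begin{document}

\title{Finite time blow-up for systems of cross-diffusion PDEs via self-similar profiles: the Shigesada--Kawasaki--Teramoto model on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove that smooth positive solutions of the Shigesada--Kawasaki--Teramoto system with many species can become unbounded in finite time, already in one space dimension. All self- and cross-diffusion coefficients in the examples are positive, while the linear diffusion rates and the Lotka--Volterra terms are arbitrary. The densities concentrate at one point like $|x|^{-\gamma}$, where $\gamma<1$ is as close to $1$ as desired. Hence the bound on the total mass cannot be improved to an $L^q$ bound for any $q>1$, in contrast with the two-species case. The proof constructs a backward self-similar solution by shooting and degree theory, and then a solution of the Neumann problem converging to it. No computer assistance is used.
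\end{abstract}

\begin{center}
{\bf\small Keywords}\\
{\small Cross-diffusion $\cdot$ Competing species $\cdot$ Finite time blow-up $\cdot$ Self-similar solutions}\\[2mm]
{\bf\small Mathematics Subject Classification (2020): 35B44 $\cdot$ 35K59 $\cdot$ 35C06 $\cdot$ 92D25}
\end{center}

\section{Introduction}\label{sec:intro}

A basic question about any model of interacting populations is whether it keeps the densities finite. For competition systems with linear diffusion, the maximum principle gives the answer. This tool is lost when the motility of a species depends on the other densities, as in the model of Shigesada, Kawasaki and Teramoto \cite{SKT}. For $n$ species this model reads
\begin{equation}\label{eq:SKT}
\partial_t u_i=\Delta\Big[\Big(d_i+\sum_{j=1}^n a_{ij}u_j\Big)u_i\Big]+\Big(r_i-\sum_{j=1}^n b_{ij}u_j\Big)u_i,\qquad 1\le i\le n,
\end{equation}
with Neumann boundary conditions. For two species, Iida, Mimura and Ninomiya \cite{IMN} approximated it by a reaction-diffusion system, assuming that the solutions stay bounded. Breden, Lessard and Vanicat \cite{BLV} computed a rigorous bifurcation diagram for that approximation on an interval, and recalled that for \eqref{eq:SKT} itself the very existence of solutions is a difficulty.

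Local classical solutions are provided by Amann \cite{A90,A93}. For $n=2$, their global existence was proved on an interval with equal diffusion rates in \cite{Kim}, and for triangular systems under various hypotheses in \cite{LNW,HNP,BDD}. Very recently, Bai, Guo and Zhou \cite{BGZ} obtained global bounded classical solutions of the two-species competition system for all $a_{ij}\ge0$, in every dimension. For $n\ge3$, global weak solutions exist under conditions on $(a_{ij})$ that produce an entropy \cite{CDJ,CJW,DH}. Finding global solutions and a priori estimates without such conditions is listed as an open problem in \cite{J}.

Our aim is to show that no global classical theory covers all $n$, even on an interval.

\begin{theorem}[\bf Finite time blow-up on an interval]\label{thm:main}
There is $\gamma_0<1$ such that, for every $\gamma\in[\gamma_0,1)$ and every $n\ge n_0(\gamma)$, there are coefficients $a_{ij}>0$ with the following property. For all $d_i\ge0$ and all $r_i,b_{ij}\in\R$, there are $T,C>0$ and smooth positive initial data for which the Neumann problem for \eqref{eq:SKT} on $(-1,1)$ has a classical solution on $[0,T)$ satisfying
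\begin{equation}\label{eq:rate}
\frac{C^{-1}}{\big(|x|+(T-t)^{1/(2+\gamma)}\big)^{\gamma}}\le u_i(x,t)\le\frac{C}{\big(|x|+(T-t)^{1/(2+\gamma)}\big)^{\gamma}},\qquad 1\le i\le n .
\end{equation}
\end{theorem}

The reaction terms may vanish or be strongly competitive, so the singularity is created by cross-diffusion alone, although every species repels every other.

We now describe the proof. Define the pressure map $\cM(u)_i=u_i\sum_ja_{ij}u_j$ and set
\begin{equation}\label{eq:lambda}
\lambda(t)=\big((2+\gamma)(T-t)\big)^{1/(2+\gamma)}.
\end{equation}
The function $\lambda^{-\gamma}U(x/\lambda)$ solves $u_t=\cM(u)_{xx}$ exactly when
\begin{equation}\label{eq:profile}
\cM(U)''=yU'+\gamma U .
\end{equation}
We call \emph{profile} a smooth solution $U:\R\to(0,\infty)^n$ of \eqref{eq:profile} such that $|y|^\gamma U(y)$ has limits in $(0,\infty)^n$ as $y\to\pm\infty$. The main difficulty is to prove that profiles exist.

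\begin{theorem}[\bf Existence of self-similar profiles]\label{thm:profile}
Let $\gamma\in[\gamma_0,1)$, with $\gamma_0=1-10^{-7}$. For every sufficiently large $n$, there are coefficients $a_{ij}>0$ for which a profile exists.
\end{theorem}

There are three steps. First, on $y>0$ we build a long chain of species, each setting the motility of the next. Every second pressure has a definite negative slope at the origin. These slopes add up along the chain, so that the last density is very steep. Second, this density is used as the motility of a function $Z$, and it is steep enough to make $Z$ vanish at the origin. The odd extension of $Z$ is then realized as the difference $A-B$ of two strongly segregated species. Third, $B$ expels the chain from $y<0$, and $A$ expels a mirror copy of the chain from $y>0$. An expelled species survives only in a thin layer. We tune the mass of each layer so that it feeds exactly the flux of that species on the other side.

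Some of the ingredients have a history. Singularities of parabolic systems with specially constructed coefficients were found by Star\'a and John \cite{SJ} in dimension at least three and by Mooney \cite{Moo} in dimension two. They rely on an angular variable, which the line does not have. Pierre and Schmitt \cite{PS} showed that control of the mass does not prevent blow-up in reaction-diffusion systems. The reduction of two strongly cross-diffusing species to their difference is familiar from the stationary problem, see \cite{Kuto}. Our passage from a profile to a solution adapts the topological selection of initial data in \cite{BK,MZ} and the combination of energy estimates with dissipativity up to a compact operator in \cite{MRRS}. The amplifying chain and the matching by thin layers appear to be new.

Here is a consequence of the construction. It is sharp, since the $L^1$ norms stay bounded on bounded time intervals when $b_{ij}\ge0$.

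\begin{corollary}[\bf No Lebesgue bound beyond the mass]\label{cor:Lq}
For every $q>1$ there are $n$ and coefficients $a_{ij}>0$ with the following property. Let $\Omega=(-1,1)$, or $\Omega=\{1<|x|<3\}\subset\R^m$ with any $m\ge2$. For all $d_i\ge0$ and $r_i,b_{ij}\in\R$, the Neumann problem for \eqref{eq:SKT} in $\Omega$ has a smooth positive solution such that every $\|u_i(t)\|_{L^q(\Omega)}$ tends to infinity at a finite time.
\end{corollary}

The number $n_0$ given by the proof is very large. We do not decide whether blow-up on an interval occurs for three species or under detailed balance, and we make no claim of stability.

Section~\ref{sec:method} shows that any profile produces a blowing-up solution. Section~\ref{sec:half} constructs the chain on the half-line, and Section~\ref{sec:param} chooses the parameters that join it to its mirror image. The results above are proved in Section~\ref{sec:proofs}. Two lemmas on the behaviour at infinity are proved in the Appendix.

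\section{Description of the general method}\label{sec:method}

We write $J(u)$ for the Jacobian matrix of $\cM$, $D=\operatorname{diag}(d_i)$, and $f(u)$ for the reaction term. The letters $c,C$ denote positive constants, and $\asymp$ denotes comparability up to constants.

\begin{lem}\label{lem:alg}
Let $a_{ij}\ge0$ and $d_i\ge0$, and draw an arrow $i\to j$ when $a_{ij}>0$. Assume that a cycle of odd length can be reached from every index. Then, for $u\in(0,\infty)^n$, all eigenvalues of $D+J(u)$ have positive real part. Moreover $\cM$ is a diffeomorphism from $(0,\infty)^n$ onto an open set.
\end{lem}

\begin{proof}
Set $P_i=\sum_ja_{ij}u_j>0$. If $(u_i\xi_i)_i$ is an eigenvector with eigenvalue $\zeta$, then $(\zeta-d_i-P_i)\xi_i=\sum_ja_{ij}u_j\xi_j$. Suppose that $\operatorname{Re}\zeta\le0$ and that $|\xi_i|$ is maximal. Comparing moduli gives $\zeta=d_i=0$ and $\xi_j=-\xi_i$ whenever $i\to j$. This propagates to an odd cycle, where it is impossible. Injectivity follows from $\cM(u)-\cM(v)=J(\frac{u+v}2)(u-v)$.
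\end{proof}

In the rest of this section, $a_{ij}>0$, $\gamma\in[3/4,1)$, and $U$ is a profile. To include radial solutions, we let $\Delta=\partial_x^2+k(x)\partial_x$ with $k\in C^\infty([-1,1])$. By Lemma~\ref{lem:alg}, \eqref{eq:SKT} is normally parabolic on $(0,\infty)^n$. Amann's theory (\cite{A90}, \cite[Sections 14--15]{A93}) therefore gives the following. Positive $H^1$ data generate a unique maximal positive solution, which is smooth for $t>0$ and depends continuously on time and on the data in $H^1$. It can be continued as long as it stays bounded in $H^1$ and its components stay away from zero.

Lemma~\ref{lem:far} below, whose proof is independent of this section, gives
\begin{equation}\label{eq:Uder}
(y\partial_y)^j\big(|y|^\gamma U\big)=O(|y|^{-2-\gamma})\quad\text{as }|y|\to\infty,\qquad j=1,2 .
\end{equation}
Fix $\chi_0\in C_c^\infty(-1,1)$, with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-\frac12,\frac12]$. For small $T$ set
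\[
\bar u=\chi_0\lambda^{-\gamma}U(x/\lambda)+(1-\chi_0)(1,\dots,1),\qquad \varrho=(x^2+\lambda^2)^{1/2},\qquad\sigma=\tfrac1{10}.
\]
Let $F=\Delta(D\bar u+\cM(\bar u))+f(\bar u)-\bar u_t$ be the residual. By \eqref{eq:profile} and \eqref{eq:Uder},
\begin{equation}\label{eq:ubar}
\bar u_i\asymp\varrho^{-\gamma},\qquad|\partial_x^j\bar u|\le C\varrho^{-\gamma-j}\ \ (j\le2),\qquad|\bar u_t|\le C\varrho^{-2\gamma-2},\qquad|F|\le C\varrho^{-\gamma-2}.
\end{equation}

\begin{theorem}\label{thm:general}
For every $\delta>0$ and all sufficiently small $T$, there are smooth positive initial data whose solution exists on $[0,T)$ and satisfies $|u-\bar u|\le\delta\varrho^{\sigma-\gamma}$.
\end{theorem}

The proof occupies the next three subsections. We use the exponents
\[
\beta=\gamma-\tfrac12-\sigma>0,\qquad\alpha=\beta-1-\tfrac\gamma2,\qquad\text{so that}\quad 2\alpha+1=\gamma-2-2\sigma .
\]
We also use the positive definite solution $H_D(u)$ of the Lyapunov equation
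\[
H_D\,(D+J(u))+(D+J(u))^TH_D=|u|\,I .
\]
It is a smooth function of $u/|u|$ and of $1/|u|\in[0,\infty)$. For $D=0$ it depends on $u/|u|$ only.

\subsection{The linearized operator}

Let $\jy=(1+y^2)^{1/2}$ and $\cH=L^2(\R,\jy^{2\alpha}dy)^n$, with norm $\|\cdot\|$. Let $\cL$ be the closure in $\cH$ of
\[
\cL w=(J(U)w)''-yw'-\gamma w,\qquad w\in C_c^\infty(\R)^n .
\]

\begin{lem}\label{lem:semigroup}
The operator $\cL$ generates a $C_0$ semigroup. There are $\sigma'\in(\sigma,2\sigma)$ and a finite rank projection $\Pi$, commuting with the semigroup, such that
\[
\|e^{s\cL}(I-\Pi)\|\le Ce^{-\sigma's},\qquad\|e^{-s\cL}\Pi\|\le Ce^{\sigma's}\qquad(s\ge0).
\]
\end{lem}

\begin{proof}
Let $H=H_0(U)$. By \eqref{eq:Uder}, $yH'\to0$ at infinity. We use the equivalent scalar product $(w,\tilde w)_H=\int\jy^{2\alpha}Hw\cdot\tilde w$. Integration by parts gives
\[
2(\cL w,w)_H=-2\int(\jy^{2\alpha}Hw)'\cdot(J(U)w)'+\int(y\jy^{2\alpha}H)'w\cdot w-2\gamma\|w\|_H^2 .
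\]
The first term is at most $-c\int\jy^{2\alpha-\gamma}|w'|^2+C\int\jy^{2\alpha-\gamma-2}|w|^2$. Since $2\alpha+1-2\gamma<-2$, there is $R$ such that
\begin{equation}\label{eq:diss}
2(\cL w,w)_H\le-c\int\jy^{2\alpha-\gamma}|w'|^2-2\|w\|_H^2+C\int_{-R}^R|w|^2 .
\end{equation}
Thus $\cL-\zeta$ is dissipative for large $\zeta$. Its range is dense. Indeed, an element $\varphi\in L^2(\jy^{-2\alpha}dy)^n$ annihilating the range is a smooth solution of $J(U)^T\varphi''+(y\varphi)'-\gamma\varphi=\zeta\varphi$. Testing with $\chi_0(y/j)^2\jy^{-2\alpha}H^{-1}\varphi$ and letting $j\to\infty$ gives $\zeta\int\jy^{-2\alpha}|\varphi|^2\le C\int\jy^{-2\alpha}|\varphi|^2$, with $C$ independent of $\zeta$. So $\varphi=0$, and the Lumer--Phillips theorem applies.

By \eqref{eq:diss} and the Aubin--Lions lemma, $w\mapsto(e^{s\cL}w)_{0<s<1}$ is compact from $\cH$ into $L^2((0,1)\times(-R,R))$. Moreover
\[
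\|e^{\cL}w\|_H^2\le e^{-2}\|w\|_H^2+C\int_0^1\!\!\int_{-R}^R|e^{s\cL}w|^2 .
\]
Hence $\|e^\cL w\|_H\le\frac12\|w\|_H$ on a closed subspace of finite codimension. Outside the closed disc of radius $\frac12<e^{-2\sigma}$, the spectrum of $e^\cL$ therefore consists of isolated eigenvalues of finite multiplicity. Choose $\sigma'$ so that none of them has modulus $e^{-\sigma'}$, and let $\Pi$ be the spectral projection for those of larger modulus.
\end{proof}

\subsection{Definition of some bounds}

Let $u=\bar u+v$ be a solution. Write $\|v\|_p=\|\varrho^pv\|_{L^2(-1,1)}$ and
\[
\cE=\|v\|_\beta^2+\int_{-1}^1\varrho^{2\beta+2}H_D(\bar u)v_x\cdot v_x,\qquad
\cD=\|v\|_\alpha^2+\|v_x\|_{\alpha+1}^2+\|v_{xx}\|_{\alpha+2}^2 .
\]
The Sobolev inequality on intervals of length comparable to $\varrho$ gives
\begin{equation}\label{eq:sob}
|v|\le C\cE^{1/2}\varrho^{\sigma-\gamma}.
\end{equation}
In particular, the solution can be continued for $t<T$ as long as $\cE$ is small.

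\begin{lem}\label{lem:energy}
There is $\delta_0>0$, independent of small $T$, such that whenever $\cE\le\delta_0$,
\begin{align}
\|\cM(v)_{xx}\|_{\alpha+2+\gamma-\sigma}&\le C\cE^{1/2}\cD^{1/2},\label{eq:quad}\\
\frac{d\cE}{dt}+c\,\cD&\le C\|v\|_\alpha^2+C\lambda^{2\alpha+1}.\label{eq:energy}
\end{align}
\end{lem}

\begin{proof}
All boundary terms vanish because $v_x(\pm1)=0$. With $p=\alpha+2+\gamma-\sigma$, \eqref{eq:sob} gives
\[
\int\varrho^{2p}|v_x|^4=-\int v\cdot(\varrho^{2p}|v_x|^2v_x)_x\le C\cE^{1/2}\cD^{1/2}\big\||v_x|^2\big\|_p .
\]
Since $|\cM(v)_{xx}|\le C(|v||v_{xx}|+|v_x|^2)$, this proves \eqref{eq:quad}. Next, by \eqref{eq:ubar},
\[
v_t=(D+J(\bar u))v_{xx}+\cM(v)_{xx}+F+G,\qquad|G|\le C(\varrho^{-\gamma-1}|v_x|+\varrho^{-\gamma-2}|v|).
\]
In the norm $\|\cdot\|_{\alpha+2+\gamma}$, the first term is bounded by $C\cD^{1/2}$ and the other three by $CQ$, where
\[
Q=\|v\|_\alpha+\|v_x\|_{\alpha+1}+\cE^{1/2}\cD^{1/2}+\lambda^{\alpha+1/2}.
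\]
The matrix $H=H_D(\bar u)$ satisfies $|H_x|\le C\varrho^{-1}$ and $|H_t|\le C\varrho^{-2-\gamma}$, and $\varrho_t\le0$. Since $2\beta=2\alpha+2+\gamma$, we obtain
\begin{align*}
\frac{d\cE}{dt}&\le2\int\varrho^{2\beta}v\cdot v_t-2\int(\varrho^{2\beta+2}Hv_x)_x\cdot v_t+C\|v_x\|_{\alpha+1}^2\\
&\le-c\|v_{xx}\|_{\alpha+2}^2+C(\cD^{1/2}+Q)Q .
\end{align*}
One more integration by parts gives $\|v_x\|^2_{\alpha+1}\le C\|v\|_\alpha\cD^{1/2}$. Young's inequality now yields \eqref{eq:energy} if $\delta_0$ is small.
\end{proof}

Set $s=-\log\lambda$, so that $dt=\lambda^{2+\gamma}ds$, and let $s_0$ correspond to $t=0$. Fix $\chi\in C_c^\infty(-\frac12,\frac12)$, equal to $1$ near $0$, and define $w(y,s)=\lambda^\gamma(\chi v)(\lambda y,t)$. When $\cE\le\delta_0$, we have $(\chi v)_t=(J(\bar u)\chi v)_{xx}+\mathcal R$ with
\[
|\mathcal R|\le C\big(|\cM(v)_{xx}|+|F|+|v_{xx}|+\varrho^{-1}|v_x|+\varrho^{-2}|v|\big).
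\]
As $\varrho\ge\lambda$, \eqref{eq:quad} gives $\|\mathcal R\|_\alpha\le C(\lambda^{\sigma-2-\gamma}\cD^{1/2}+\lambda^{\alpha-3/2-\gamma})$. After the change of variables,
\begin{equation}\label{eq:w}
w_s=\cL w+\cN,\qquad\|\cN\|=\lambda^{2\gamma+3/2-\alpha}\|\mathcal R\|_\alpha\le Ce^{-2\sigma s}(\lambda^{2+\gamma}\cD)^{1/2}+Ce^{-\gamma s}.
\end{equation}
Also $\|v\|_\alpha^2\le C\lambda^{2\alpha+1-2\gamma}\|w\|^2+C\cE$. So \eqref{eq:energy} and Gronwall's lemma give, as long as $\cE\le\delta_0$,
\begin{equation}\label{eq:Eint}
\cE(t)+\int_0^t\cD\le C\cE(0)+C\int_{s_0}^se^{2\sigma s'}\big(\|w(s')\|^2+e^{-2\gamma s'}\big)ds' .
\end{equation}

\subsection{Selection of the initial data}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By density, there is a linear map $\iota:\Pi\cH\to C_c^\infty(\R)^n$ with $\Pi\iota=I$. Fix a small $\delta'>0$ and consider the ball $\{\xi\in\Pi\cH:\|\xi\|\le\delta'e^{-\sigma's_0}\}$. For $\xi$ in this ball, take $v(x,0)=\lambda^{-\gamma}(\iota\xi)(x/\lambda)$, with $\lambda=\lambda(0)$. For large $s_0$, we have $w(s_0)=\iota\xi$ and $\cE(0)\le Ce^{-2(\sigma'-\sigma)s_0}$.

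Let $h(s)=\sup_{s_0\le s'\le s}e^{\sigma's'}\|w(s')\|$, and let $[s_0,s_*)$ be the maximal interval on which the solution exists and $h<1$. By \eqref{eq:Eint} and continuity, on this interval
\begin{equation}\label{eq:small}
\cE(t)+\int_0^t\cD\le Ce^{-2(\sigma'-\sigma)s_0}<\delta_0 .
\end{equation}
Thus either $s_*=\infty$, or the solution continues past $s_*$ and $h(s_*)=1$. By \eqref{eq:w} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:N}
\int_{s_0}^{s_*}e^{4\sigma s}\|\cN\|^2ds\le C,\qquad\int_{s_0}^{s_*}e^{\sigma's}\|\cN\|\,ds\le Ce^{-(2\sigma-\sigma')s_0}.
\end{equation}

Let $\zeta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Define
\[
\Psi(\xi)=-\int_{s_0}^{s_*}\zeta(h(s))\,e^{-(s-s_0)\cL}\,\Pi\cN(s)\,ds .
\]
By Lemma~\ref{lem:semigroup} and \eqref{eq:N}, $\Psi$ maps the ball into itself when $s_0$ is large. It is also continuous. Indeed, along a convergent sequence of data, $w$ and $\zeta(h)$ converge locally uniformly in $s$. Then $\Pi\cN=(\partial_s-\cL)\Pi w$ converges weakly in $L^2_{\rm loc}$, and \eqref{eq:N} controls the tail of the integral uniformly.

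Brouwer's theorem gives $\xi=\Psi(\xi)$. For this $\xi$, as long as $h(s)\le\frac12$, Duhamel's formula reads
\begin{align*}
w(s)={}&e^{(s-s_0)\cL}(I-\Pi)\iota\xi+\int_{s_0}^se^{(s-s')\cL}(I-\Pi)\cN\,ds'-\int_s^{s_*}\zeta(h)\,e^{-(s'-s)\cL}\,\Pi\cN\,ds' .
\end{align*}
Hence $h(s)\le C\delta'+Ce^{-(2\sigma-\sigma')s_0}\le\frac14$. So $h$ never reaches $\frac12$, and $s_*=\infty$. The theorem follows from \eqref{eq:small} and \eqref{eq:sob}.
\end{proof}

\section{Construction of a solution on the half-line}\label{sec:half}

Put $\eps=1-\gamma$, $M=\cM(U)$ and $\kappa=yU-M'$. Then \eqref{eq:profile} is equivalent to
\begin{equation}\label{eq:ode}
M'=yU-\kappa,\qquad\kappa'=\eps U .
\end{equation}
Each component is a scalar solution of \eqref{eq:ode} with $M_i=P_iU_i$, where $P_i=\sum_ja_{ij}U_j$ is its \emph{motility}. We call $\lim_{y\to+\infty}y^\gamma U$ the \emph{tail} of $U$.

Solutions are always followed from $+\infty$ towards $0$. In continuation arguments, bounds are assumed on a half-line $[y_1,\infty)$ and then improved there. By Lemma~\ref{lem:alg}, a solution continues while $U$ stays in a compact subset of $(0,\infty)^n$.

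\subsection{Behaviour at infinity}

The next two lemmas are proved in the Appendix. Their constants do not depend on $y_1$, and are locally uniform with respect to the unperturbed problem.

\begin{lem}\label{lem:far}
Let $\cM$ be a homogeneous quadratic map, and assume that the eigenvalues of $J(U^\infty)$ have positive real part.
\begin{enumerate}
\item[(i)] For large $y$, \eqref{eq:ode} with $M=\cM(U)$ has a unique solution $U^0$ with tail $U^\infty$. The function $y^\gamma U^0$ depends continuously on $(\cM,U^\infty)$ in the uniform norm, and $(y\partial_y)^j(y^\gamma U^0-U^\infty)=O(y^{-2-\gamma})$ for $j=0,1,2$.
\item[(ii)] Assume that $U^0$ extends to $[0,\infty)$ with $J(U^0)$ invertible. Let $U$ be a continuous solution of \eqref{eq:ode} on $[y_1,\infty)$ with the same tail and with $|M-\cM(U)|\le\delta\jy^{-2\gamma}$. If $\delta$ is small, then $\jy^\gamma|U-U^0|\le C\delta$ and
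\begin{equation}\label{eq:close}
\jy^{2\gamma}|M-M^0|+\jy^{-\eps}|\kappa-\kappa^0|\le C\delta\quad\text{on }[y_1,\infty).
\end{equation}
\end{enumerate}
\end{lem}

All scalar motilities below are continuous and positive, with a positive tail. We call $P$ \emph{admissible} if, in addition, it is defined on $(0,\infty)$ and $1/P$ is integrable near $0$.

\begin{lem}\label{lem:lin}
For admissible $P^0$, the scalar problem \eqref{eq:ode} with $M=P^0U$ has a unique solution with tail $1$, and $M^0,\kappa^0$ are continuous on $[0,\infty)$. If $|P/P^0-1|\le\delta$ on $[y_1,\infty)$ with $\delta$ small, then the solution with motility $P$ and tail $1$ satisfies \eqref{eq:close}.
\end{lem}

Let $(M_*,\kappa_*)$ be a solution with motility $y^{-\gamma}$ and positive tail. It satisfies $M_*''=y^{1+\gamma}M_*'+2\gamma y^\gamma M_*$, so $e^{-y^{2+\gamma}/(2+\gamma)}M_*'$ increases wherever $M_*>0$. Since $M_*\to0^+$ at infinity, it follows that $M_*>0$ and $M_*'<0$ on $[0,\infty)$. We normalize $M_*(0)=1$ and call $c_*$ the corresponding tail. Then $\kappa_*(0)>0$ and $M_*\asymp\jy^{-2\gamma}$. This solution describes every species with a large motility.

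\begin{lem}\label{lem:fast}
Let $\theta=\ell^{2+\gamma}\to\infty$, and let $P_\theta$ be motilities on $(y_\theta,\infty)$, with $y_\theta\ge0$. Assume that $P_\theta\ge c\,\theta\min(y,y^{-\gamma})$, and that $y^\gamma P_\theta/\theta\to1$ as $y$ and $\theta$ both tend to infinity. Then the solution with tail $c_*\ell^{\gamma-2}$ satisfies, uniformly on its domain,
\[
M(y)=(1+o(1))M_*(y/\ell),\qquad\kappa(y)=\frac{\kappa_*(0)+o(1)}{\ell}+O\Big(\int_y^1\frac{1}{P_\theta}\Big)\quad\text{for }y\le1 .
\]
\end{lem}

\begin{proof}
The triple $(\ell^2U(\ell y),M(\ell y),\ell\kappa(\ell y))$ solves \eqref{eq:ode} with motility $\ell^{-2}P_\theta(\ell y)$ and tail $c_*$. Given $\delta>0$, choose $y_2\ge1$ such that $|y^\gamma P_\theta/\theta-1|\le\delta$ for $y\ge y_2$ and large $\theta$. Lemma~\ref{lem:lin} gives $M=(1+O(\delta))M_*(y/\ell)$ for $y\ge y_2$, and $\ell\kappa(y_2)=\kappa_*(y_2/\ell)+O(\delta)$.

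For $y\le y_2$, as long as $|M|\le2$, we have $|U|\le2/P_\theta\le C/(\theta y)$. Hence $|M'|\le C/\ell+C(1+\log(y_2/y))/\theta$, and $M$ varies by $o(1)$. Integrating $\kappa'=\eps U$ and letting $\delta\to0$ finishes the proof.
\end{proof}

In particular, let $P=\theta Q$, where $Q$ is fixed and admissible, with $Q\ge cy$ near $0$. For large $\theta$, a solution with positive tail has $M>0$ on $[0,\infty)$ and $\kappa(0)>0$, because $1/\theta\ll1/\ell$.

\subsection{An amplifying chain}

From now on $0<\eps\le10^{-7}$. We fix $\phi=10^{-3}$ and $y_*=10^{-6}$. Species are named by their densities. Consider the motilities
\begin{equation}\label{eq:chain}
P_Y=\theta_0S,\qquad P_{V_k}=\theta_k(X_{k-1}+Y)\ \ (1\le k\le N),\qquad P_{X_k}=\tfrac14V_k\ \ (1\le k<N),
\end{equation}
where $X_0$ is an abbreviation for $\phi S$. In this subsection, $S=y^{-\gamma}$ is prescribed.

\begin{prop}\label{prop:chain}
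There are $N$, constants $\theta_k>0$, and positive solutions $Y,V_k,X_k$ of \eqref{eq:ode}, \eqref{eq:chain} on $(0,\infty)$, with positive tails, such that:
\begin{enumerate}
\item[(i)] all motilities are admissible, $V_N\asymp y^\gamma$ near $0$, and each species has $M(0)>0$ and $\kappa(0)>0$;
\item[(ii)] for some $\eta_*>0$, the solution with motility $\eta_*V_N$ and tail $1$ vanishes somewhere in $(0,\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\theta_0=\ell^{2+\gamma}$ and $Y=y^\gamma M_*(y/\ell)$. Then $Y\le y^\gamma$. For a fixed large $\ell$, we also have $Y\ge\frac12y^{-\gamma}$ on $[1,\infty)$.

\emph{Step 1: the induction.} Write $p_k=M_{V_k}/\theta_k$ and $m_k=4M_{X_k}$, so that
\begin{equation}\label{eq:rec}
V_k=\frac{p_k}{X_{k-1}+Y},\qquad X_k=\frac{m_k}{p_k}(X_{k-1}+Y).
\end{equation}
Suppose that $X_{k-1}\asymp y^{-\gamma}$ has been constructed. By Lemma~\ref{lem:fast}, we can choose $\theta_k$ and the tail of $V_k$ so that $\kappa_{V_k}(0)>0$, $0<p_k\le2$ everywhere, and $|\log p_k|\le2^{-k}$ on $[0,1]$. We claim that the solution $X_k$ with positive tail is positive, that $\kappa_{X_k}(0)>0$, and that it can be normalized so that
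\begin{equation}\label{eq:mk}
m_k\le e^{-y/5}\ \text{ on }[0,y_*],\qquad m_k\ge e^{-3y/y_*}\ \text{ on }[0,y_*/2].
\end{equation}
Assume this for all smaller indices. Iterating \eqref{eq:rec}, and using $\sum_{j\ge1}e^{-jy/5}\le5/y$, we get
\begin{align}
X_{k-1}+Y&\le3\phi\,y^{-\gamma}e^{-(k-1)y/5}+16y^{\gamma-1}&&\text{on }(0,y_*],\label{eq:up}\\
X_{k-1}&\ge\tfrac13\phi\,y^{-\gamma}e^{-3(k-1)y/y_*}&&\text{on }(0,y_*/2].\label{eq:low}
\end{align}
Let $P=V_k/4$. On $[1,\infty)$ we have $P\le1/(2Y)\le y$. On $(0,y_*]$, \eqref{eq:up} gives $1/P\le24\phi y^{-\gamma}+128y^{\gamma-1}$. Therefore
\begin{equation}\label{eq:P}
\frac yP\le\frac1{20}\ \text{ on }(0,y_*],\qquad\eps\int_0^{y_*}\frac{dy}P\le0.03 .
\end{equation}

Let $(M,\kappa)$ be the solution with motility $P$ and positive tail. The ratio $\omega=M/\kappa$ tends to $0^+$ at infinity and solves
\[
\omega'=\frac{\omega(y-\eps\omega)}{P}-1 .
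\]
As $y$ decreases, $\omega$ cannot reach $0$, where $\omega'=-1$. On $[1,\infty)$ it cannot reach $2$, where $\omega'>0$. On $[y_*,1]$ we have $\omega'\ge-1$ as long as $\omega\le3$, because $3\eps\le y_*$. Thus $0<\omega<3$ on $[y_*,\infty)$.

Next, $\psi=1/\omega$ solves $\psi'=\psi^2-y\psi/P+\eps/P$. Hence $(\arctan\psi)'\le1+\eps/P$ while $\psi\ge0$. Since $\arctan\frac13-y_*-0.03>\arctan\frac14$, we obtain $\psi\ge\frac14$ on $(0,y_*]$. On this interval \eqref{eq:P} then gives $\omega'\le-\frac45$, so that $\psi\le3/y_*$ on $(0,y_*/2]$. Finally,
\[
(\log M)'=\frac yP-\psi
\]
is at most $-\frac15$ on $(0,y_*]$ and at least $-3/y_*$ on $(0,y_*/2]$. So $M$ and $\kappa$ are positive on $[0,\infty)$, and the normalization $m_k(0)=1$ gives \eqref{eq:mk}. This proves (i) for every $N$.

\emph{Step 2: a zero.} For an admissible $P$, set $W(y)=\exp\int_0^y s/P(s)\,ds$. Then \eqref{eq:ode} takes the Sturm--Liouville form
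\begin{equation}\label{eq:SL}
W(M/W)'=-\kappa,\qquad\big(W(M/W)'\big)'+\frac{\eps W}{P}\,\frac MW=0 .
\end{equation}
Suppose that $M>0$ on $(0,\infty)$. Multiplying the second equation by $\varphi^2W/M$ and integrating by parts, we find
\begin{equation}\label{eq:picone}
\eps\int\frac WP\varphi^2\le\int W\varphi'^2
\end{equation}
for every Lipschitz function $\varphi$ with compact support in $(0,\infty)$.

Take $P=\eta_*V_N$ with $\eta_*=N^{\gamma-2}/\Lambda$. The constants below are independent of $\Lambda$ and of large $N$. By \eqref{eq:up},
\[
\log W(N^{-3/4})\le C\Lambda N^{2-\gamma}\big(N^{\gamma-2}+N^{-3(1+\gamma)/4}\big)\le C\Lambda .
\]
Let $\varphi$ vanish outside $[1/N,N^{-3/4}]$, equal $1$ on $[2/N,3/N]$, and be affine on the two remaining intervals. Since $W$ increases, \eqref{eq:low} and \eqref{eq:picone} give
\[
c\,\eps\Lambda N\,W(2/N)\le N\,W(2/N)+2e^{C\Lambda}N^{3/4}.
\]
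As $W\ge1$, this is false for $\Lambda=2/(c\eps)$ and $N$ large. This proves (ii).
\end{proof}

The chain is now fixed. For a scalar solution with tail $1$, let $\vartheta(y)$ be the polar angle of $(\kappa,M)$, with $\vartheta(\infty)=0$. By \eqref{eq:SL}, $\vartheta$ passes multiples of $\pi$ strictly upwards as $y$ decreases, including at $y=0$. So $M$ has a zero in $(0,\infty)$ if and only if $\vartheta(0)>\pi$.

For the motility $\eta V_N$, the angle $\vartheta(0)$ is continuous in $\eta$ by Lemma~\ref{lem:lin}. It exceeds $\pi$ at $\eta_*$, and it is less than $\pi/2$ for large $\eta$ by Lemma~\ref{lem:fast}. Hence there are $\vartheta_0\in(0,\pi/4)$ and compact intervals $I_E,I_Z\subset(0,\infty)$ such that
\begin{equation}\label{eq:angles}
|\vartheta(0)-\tfrac\pi2|\le\vartheta_0\ \text{ on }I_E,\qquad|\vartheta(0)-\pi|\le\vartheta_0\ \text{ on }I_Z,
\end{equation}
and on each interval the two extreme values are taken at the two endpoints.

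\subsection{Closing the chain}

The singular function $y^{-\gamma}$ must now be replaced by a smooth species. We add to \eqref{eq:chain} the motilities
\begin{equation}\label{eq:cycle}
P_S=\nu E,\qquad P_E=\eta_EV_N,\qquad P_Z=\eta_ZV_N,
\end{equation}
with $\nu>0$ and $\eta=(\eta_E,\eta_Z)\in\Theta=I_E\times I_Z$. The functions $S,E,Z$ have tail $1$, and the other tails are unchanged. We order the species other than $Z$ as
\[
\cI=(E,S,Y,V_1,X_1,\dots,X_{N-1},V_N).
\]
Except for $E$, the motility of each of them involves only earlier species.

The cycle $S\to E\to V_N\to X_{N-1}\to\dots\to V_1\to S$ has length $2N+1$, so Lemma~\ref{lem:alg} applies to $\cI$. The function $Z$ appears in no motility and is allowed to change sign. It only adds the eigenvalue $\eta_ZV_N$ to the Jacobian matrix. Eliminating the species one after the other, as in \eqref{eq:rec}, gives
\begin{equation}\label{eq:gh}
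E=gS+\frac hS,\qquad M_S=\nu(gS^2+h).
\end{equation}
Here $g$ and $h$ are Laurent polynomials with positive coefficients in the pressures $M_i$, $i\in\cI\setminus\{S\}$. They are homogeneous of degrees $0$ and $1$.

\begin{prop}\label{prop:outer}
For small $\nu$ and all $\eta\in\Theta$, the solution of \eqref{eq:ode}, \eqref{eq:chain}, \eqref{eq:cycle} exists on $[0,\infty)$, and its components in $\cI$ are positive there. Moreover:
\begin{enumerate}
\item[(a)] $\kappa_i(0)>0$ for $i\in\cI\setminus\{E\}$;
\item[(b)] $\kappa_E(0)$ has strictly opposite signs on the two sides forming $\partial I_E\times I_Z$, and so has $M_Z(0)$ on the two sides forming $I_E\times\partial I_Z$;
\item[(c)] if $M_Z(0)=0$, then $\kappa_Z(0)<0$ and $Z>0$ on $(0,\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
Hats denote the solutions obtained with $S=y^{-\gamma}$ prescribed. By Proposition~\ref{prop:chain} and \eqref{eq:angles}, $\hat M_i\asymp\jy^{-2\gamma}$ for $i\in\cI\setminus\{S\}$. We choose a small $y_0>0$ first and a small $\nu$ afterwards. All estimates are uniform in $\eta$.

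\emph{Step 1: $y\ge y_0$.} Constants may depend on $y_0$ in this step. Let $\Phi=y^\gamma S$, and assume $|\Phi-1|\le\delta$ for a fixed small $\delta$. We apply Lemma~\ref{lem:lin} successively to $Y,V_1,X_1,\dots,V_N,E$. For these species it gives \eqref{eq:close} and $U_i=(1+O(\delta))\hat U_i$. Hence $|M_i'/M_i|\le Cy^{1+\gamma}$, and
\[
g\asymp1,\qquad h\asymp y^{-2\gamma},\qquad|g'/g|+|h'/h|\le Cy^{1+\gamma}.
\]
For any solution of \eqref{eq:ode},
\begin{equation}\label{eq:q}
q=y^{-1-\eps}(y\kappa-\eps M)\quad\text{satisfies}\quad q'=\eps(1+\eps)y^{-2-\eps}M,
\end{equation}
and $q$ tends to the tail at infinity. Since $M_S=O(\nu y^{-2\gamma})$, it follows that $\kappa_S=y^\eps(1+O(\nu))$. Differentiating \eqref{eq:gh} now gives
\[
2\nu gS^2\frac{\Phi'}{\Phi}=yS-\kappa_S-\nu(g'S^2+h')+\frac{2\gamma\nu gS^2}{y}=y^\eps\big(\Phi-1+O(\nu)\big).
\]
So $\Phi'$ has the sign of $\Phi-1$ when $|\Phi-1|>C\nu$. As $\Phi(\infty)=1$, we conclude that $|\Phi-1|\le C\nu$, which improves the assumption. The solution therefore exists on $[y_0,\infty)$, and the comparison with the hatted solutions holds there with $\delta=C\nu$.

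\emph{Step 2: near the origin.} Constants are now independent of $y_0$ and $\nu$. By Step 1, $M_S/\nu\to\hat gy^{-2\gamma}+\hat h$ on $[y_0,2y_0]$. The functions $\hat g,\hat h$ are continuous and positive at $0$. So $M_S(2y_0)<M_S(y_0)$ for small $y_0$, and $M_S'(y_0')<0$ at some $y_0'\in[y_0,2y_0]$. We continue from $y_0'$ under the assumptions
\begin{equation}\label{eq:boot}
S\ge1,\qquad\tfrac12\le M_i/\hat M_i(0)\le2,\qquad|M_i'|\le|\hat\kappa_i(0)|+1\qquad(i\in\cI\setminus\{S\}).
\end{equation}
At a zero of $M_S'$, \eqref{eq:gh} gives $|S'|\le CS$, whence $M_S''=yS'+\gamma S>0$. This is impossible at the first zero met as $y$ decreases. Thus $M_S'<0$. It follows that $S\ge cy_0^{-\gamma}$, and that
\[
yS<\kappa_S\le\kappa_S(y_0')\le Cy_0^\eps,\qquad\eps\int_y^{y_0'}S\le Cy_0^\eps .
\]
By \eqref{eq:rec} and \eqref{eq:boot}, $1/P_i\le CS$ for every $i\ne S$, including $Z$. For these $i$, the quantities $M_i$, $\kappa_i$ and $M_i'$ therefore vary by $O(y_0^\eps)$. This improves \eqref{eq:boot}. Since $|M_S'|\le\kappa_S$, the density $S$ is bounded for fixed $\nu$. So the solution extends to $y=0$. The argument excluding zeros of $M_S'$ also applies at $y=0$, and gives $\kappa_S(0)>0$.

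Since $y_0$ is arbitrarily small, we have shown that for $i\neq S$ the left side of \eqref{eq:close}, taken with respect to the hatted solutions, tends to $0$ uniformly on $[0,\infty)$ as $\nu\to0$. In particular the angles $\vartheta(0)$ converge. Properties (a)--(c) follow from Proposition~\ref{prop:chain}(i) and \eqref{eq:angles}.
\end{proof}

We fix $\nu$, and mark the solution of Proposition~\ref{prop:outer} with a superscript $0$. It depends continuously on $\eta$. We shall need one pointwise bound.

\begin{lem}\label{lem:point}
There are $\delta_1\in(0,\frac14)$ and $C$, independent of $\eta$, with the following property. Let $\Lambda\ge1$ and $0\le e_i\le\Lambda$. If positive numbers $(U_i)_{i\in\cI}$ satisfy $U_i(P_i(U)+e_i)=M_i$ with $|M_i/M_i^0(0)-1|\le3\delta_1$, then $(C\Lambda)^{-1}\le U_i\le C\Lambda$.
\end{lem}

\begin{proof}
We have $Y\le M_Y/(\theta_0S)$, and the elimination leading to \eqref{eq:gh} gives $E\le gS+h/S+C\Lambda$. Hence $M_S-\nu h\le\nu gS^2+C\Lambda S$. For small $\delta_1$, \eqref{eq:gh} shows that the left side is bounded below by a positive constant. So $S\ge c/\Lambda$, and $Y,V_1\le C/S\le C\Lambda$.

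Next, $V_k\le C/X_{k-1}\le C(V_{k-1}+\Lambda)$ for $k\ge2$, and $S\le C/E\le C(V_N+\Lambda)$. Finally $X_k\le C(X_{k-1}+Y+\Lambda)$, and the same holds for $E$ with $k=N$. The lower bounds follow from the upper bounds and the equations.
\end{proof}

\section{Choice of the parameters}\label{sec:param}

\subsection{The mirror system}

We take two copies $U_i,\tilde U_i$ of the species in $\cI$, and two more species $A,B$. With $P_i$ as in \eqref{eq:chain} and \eqref{eq:cycle}, the motilities are
\begin{equation}\label{eq:full}
\begin{aligned}
U_i&:\ P_i(U)+L_iB,&\qquad A&:\ \eta_ZV_N+KB,\\
\tilde U_i&:\ P_i(\tilde U)+L_iA,&\qquad B&:\ \eta_Z\tilde V_N+KA,
\end{aligned}
\end{equation}
where $L_i$ and $K$ are large. Lemma~\ref{lem:alg} applies to these $4N+6$ species.

The system is invariant under the reflection $(y,\kappa)\mapsto(-y,-\kappa)$ combined with the exchanges $U_i\leftrightarrow\tilde U_i$ and $A\leftrightarrow B$. By Lemma~\ref{lem:alg}, \eqref{eq:ode} is a smooth first order system for $(M,\kappa)$. So a positive solution on $[0,\infty)$ with positive tails extends by this symmetry to a profile, provided that
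\begin{equation}\label{eq:match}
\tilde M_i-M_i=0,\qquad\kappa_i+\tilde\kappa_i=0,\qquad M_A-M_B=0,\qquad\kappa_A+\kappa_B=0\qquad\text{at }y=0 .
\end{equation}

For small $\tau>0$, let $\Theta_\tau=\{\eta\in\operatorname{int}\Theta:|M_Z^0(0)|<\tau\}$. Recall that $(M_Z^0)'(0)=-\kappa_Z^0(0)$. By Proposition~\ref{prop:outer}(c) and compactness, there are $c_0,C_0>0$, independent of small $\tau$, such that for $\eta\in\overline{\Theta_\tau}$,
\begin{equation}\label{eq:Z0}
\kappa_Z^0(0)\le-c_0,\qquad c_0\le\frac{Z^0(y)}{\min(y,y^{-\gamma})}\le C_0\quad\text{for }y\ge y_\tau:=C_0\tau .
\end{equation}
Write $K=\ell^{2+\gamma}$ and $L_i=\ell_i^{2+\gamma}$. We keep the tails of the $U_i$. Given $\mu_i,\mu_B\in[1-\delta_1,1+\delta_1]$, we prescribe the other tails as
\[
\tilde U_i^\infty=\mu_iM_i^0(0)\,c_*\ell_i^{\gamma-2},\qquad B^\infty=\mu_B\frac{|\kappa_Z^0(0)|}{2\kappa_*(0)}\,c_*\ell^{\gamma-1},\qquad A^\infty=1+B^\infty .
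\]
Finally, let $L_i'$ be the smallest $L_j$ among the species $j$ that appear in $P_i$.

\subsection{Estimates at the origin}

\begin{lem}\label{lem:glue}
There are $c_1,C_1>0$ with the following property. For every $\delta_2>0$ there is $L_0$ such that, for every $\overline L\ge L_0$, every sufficiently small $\tau$, and then every sufficiently large $K$, the following holds uniformly for $\eta\in\overline{\Theta_\tau}$, for $\mu_i,\mu_B$ as above, and for $L_i\in[L_0,\overline L]$. The solution exists and is positive on $[0,\infty)$, and
\begin{equation}\label{eq:layer}
\frac{c_1}{L_iy+1/(L_i'y)}\le\tilde U_i(y)\le C_1\min\Big(\overline L,\frac1{L_iy}\Big)\quad\text{on }[y_\tau,1].
\end{equation}
At $y=0$,
\begin{align}
\big|\tilde M_i-M_i-(\mu_i-1)M_i^0\big|&\le\delta_2,&\Big|\kappa_i+\tilde\kappa_i-\kappa_i^0+\eps\int_{y_\tau}^1\tilde U_i\Big|&\le\delta_2,\label{eq:est1}\\
\big|M_A-M_B-M_Z^0\big|&\le\tau/2,&\big|\kappa_A+\kappa_B-(\mu_B-1)|\kappa_Z^0|\big|&\le\delta_2.\label{eq:est2}
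\end{align}
\end{lem}

\begin{proof}
Set $Z=A-B$, $M_Z=M_A-M_B$ and $\kappa_Z=\kappa_A-\kappa_B$. These functions solve \eqref{eq:ode}, and the terms containing $K$ cancel:
\begin{equation}\label{eq:MZ}
M_Z=\eta_Z(V_NA-\tilde V_NB)=\eta_ZV_NZ+\eta_Z(V_N-\tilde V_N)B .
\end{equation}
We write $o_K(1)$ for quantities that tend to zero as $K\to\infty$, with $\overline L$ and $\tau$ fixed.

\emph{Step 1: $y\ge y_\tau$.} Assume that
\begin{equation}\label{eq:boot2}
U_i\le2U_i^0,\qquad\tilde U_i\le\max(y^{-1},y^{-\gamma}),\qquad B\le\ell^{-\eps/2}y^{-\gamma}.
\end{equation}
These bounds hold near infinity, by the choice of the tails. By \eqref{eq:full} and \eqref{eq:MZ}, $(U,Z)$ solves the system of Proposition~\ref{prop:outer} with an error $o_K(1)\jy^{-2\gamma}$ in the pressures. Lemma~\ref{lem:far}(ii) applies with $\delta=o_K(1)$. With \eqref{eq:Z0}, it gives
\[
U_i=(1+o_K(1))U_i^0,\qquad A=(1+o_K(1))Z^0 .
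\]
We take $K$ so large that these relative errors are less than $1/\overline L$. Then Lemma~\ref{lem:fast} applies to $\tilde U_i$ with $\theta=L_i$, and to $B$ with $\theta=K$. It gives
\begin{align*}
\tilde M_i&=(1+o(1))\mu_iM_i^0(0)M_*(y/\ell_i),&\tilde\kappa_i(1)&=o(1),\\
M_B&\asymp\ell M_*(y/\ell),&2\kappa_B(y_\tau)&=\mu_B|\kappa_Z^0(0)|+o_K(1),
\end{align*}
where $o(1)$ refers to $L_0\to\infty$ and is uniform in $\overline L$ and $\tau$. Since $\tilde U_i\le\tilde M_i/(L_iA)$ and $B\le M_B/(KA)$, we get
\[
\tilde U_i\le\frac{C}{L_iy}\ \ (y\le1),\qquad\tilde U_i\le C\ell_i^{\gamma-2}y^{-\gamma}\ \ (y\ge1),\qquad B\le C(\tau)\ell^{-\eps}y^{-\gamma}.
\]
This improves \eqref{eq:boot2}. On bounded intervals the densities are also bounded below, so the solution reaches $y_\tau$.

On $[y_\tau,1]$ we have $A\asymp y$ and $|\tilde M_i/M_i^0(0)-1|\le2\delta_1$. Lemma~\ref{lem:point} then gives $\tilde U_i\le C\overline L$, which completes the upper bound in \eqref{eq:layer}. The lower bound follows from $P_i(\tilde U)\le C/(L_i'y)$.

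\emph{Step 2: $0\le y\le y_\tau$.} Constants may now depend on $\overline L$, but not on $\tau$ or $K$. Assume that $A,B\le1$, and that $M_i/M_i^0(0)$ and $\tilde M_i/M_i^0(0)$ are within $3\delta_1$ of $1$. By Lemma~\ref{lem:point}, $U_i\asymp1$ and $\tilde U_i\asymp1$. By Step 1, all components of $\kappa$ are bounded at $y_\tau$. Hence all components of $M$ and $\kappa$ vary by $O(\tau)$ on $[0,y_\tau]$.

In particular, $M_Z=O(\tau)+o_K(1)$ and $M_A\asymp M_B\asymp\ell$. Thus $AB\le M_B/K=o_K(1)$, and \eqref{eq:MZ} gives $A+B=O(\tau)+o_K(1)$. The assumptions are improved, and the solution is positive up to $y=0$.

Combining this with Step 1 proves \eqref{eq:est1}. It also proves the second bound in \eqref{eq:est2}, since $\kappa_A+\kappa_B=\kappa_Z+2\kappa_B$. Finally, since $Z$ is bounded, \eqref{eq:ode} gives
\[
M_Z(0)=M_Z(y_\tau)+y_\tau\kappa_Z(y_\tau)+O(\tau^2).
\]
The same formula holds for $Z^0$. Therefore $M_Z(0)-M_Z^0(0)=O(\tau^2)+o_K(1)$, which proves the first bound in \eqref{eq:est2}.
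\end{proof}

\subsection{Order of the choices and computation of the degree}

We fix the remaining parameters as follows.
\begin{enumerate}
\item Choose $\delta_2$ so that $4\delta_2$ is less than $1$, less than $\delta_1c_0$, and less than the minima of $\delta_1M_i^0(0)$ on $\Theta$, of $\kappa_i^0(0)$ on $\Theta$ for $i\in\cI\setminus\{E\}$, and of $|\kappa_E^0(0)|$ on $\partial I_E\times I_Z$. This determines $L_0$.
\item Choose lower bounds $\underline L_i$ by going backwards through the list $\cI$. Set $\underline L_{V_N}=L_0$. If $j$ immediately precedes $i$, take $\underline L_j\ge\underline L_i$ so large that
\begin{equation}\label{eq:tower}
\eps\int_0^1\frac{c_1\,dy}{\underline L_iy+1/(\underline L_jy)}\ge\max_\Theta\kappa_i^0(0)+2 .
\end{equation}
This is possible because $\int_0^1dy/y=\infty$.
\item Choose $\overline L>\underline L_E$ so large that $\eps C_1\int_0^1\min(\overline L,1/(\overline Ly))\,dy\le\delta_2$. Set $L_E=\overline L$.
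\item Choose $\tau$ as small as Lemma~\ref{lem:glue} requires. We also ask that $|M_Z^0(0)|>\tau$ on $I_E\times\partial I_Z$, and that $[0,y_\tau]$ contribute at most $1$ to the left side of \eqref{eq:tower}. Then choose $K$.
\end{enumerate}
The free parameters $(\eta,\mu,L)$ range over the closure of
\[
\mathcal O=\Theta_\tau\times(1-\delta_1,1+\delta_1)^{\cI\cup\{B\}}\times\prod_{i\in\cI\setminus\{E\}}(\underline L_i,\overline L).
\]
Let $\cF$ be the vector of the left sides in \eqref{eq:match}. It is continuous on $\overline{\mathcal O}$ by Lemmas~\ref{lem:far}(i) and~\ref{lem:glue}.

\begin{prop}\label{prop:degree}
The map $\cF$ does not vanish on $\partial\mathcal O$, and $\deg(\cF,\mathcal O,0)=\pm1$.
\end{prop}

\begin{proof}
We compare $\cF$ with the map $\cF^0$ defined, component by component, in the following table. All functions of $y$ are evaluated at $0$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
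\begin{tabular}{|c|c|c|}
\hline
Component of $\cF$ & Component of $\cF^0$ & Part of $\partial\mathcal O$\\
\hline
$\kappa_E+\tilde\kappa_E$ & $\kappa_E^0$ & $\eta_E\in\partial I_E$\\
$M_A-M_B$ & $M_Z^0$ & $|M_Z^0|=\tau$\\
$\tilde M_i-M_i$ & $\mu_i-1$ & $|\mu_i-1|=\delta_1$\\
$\kappa_A+\kappa_B$ & $\mu_B-1$ & $|\mu_B-1|=\delta_1$\\
$\kappa_i+\tilde\kappa_i$, $i\ne E$ & $2L_i-\underline L_i-\overline L$ & $L_i\in\{\underline L_i,\overline L\}$\\
\hline
\end{tabular}
\end{center}
The sets in the last column cover $\partial\mathcal O$. We claim that, on each of them, the two components in the same row have the same strict sign. For the three middle rows, this follows directly from \eqref{eq:est1} and \eqref{eq:est2}.

If $L_i=\overline L$, then \eqref{eq:layer}, \eqref{eq:est1} and the third choice give $|\kappa_i+\tilde\kappa_i-\kappa_i^0|\le2\delta_2$. This settles the first row, and the case $L_i=\overline L$ of the last row. If $i\neq E$ and $L_i=\underline L_i$, then $L_i'\ge\underline L_j$, where $j$ immediately precedes $i$. So \eqref{eq:layer} and \eqref{eq:tower} give $\kappa_i+\tilde\kappa_i\le-1+\delta_2<0$. The claim is proved, and the affine homotopy from $\cF$ to $\cF^0$ does not vanish on $\partial\mathcal O$.

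By Proposition~\ref{prop:outer}(b), the map $\eta\mapsto(\kappa_E^0(0),M_Z^0(0))$ has degree $\pm1$ on the interior of $\Theta$. By excision, it has the same degree on $\Theta_\tau$. The product formula gives $\deg(\cF^0,\mathcal O,0)=\pm1$.
\end{proof}

\section{Proofs of the main results of Section~\ref{sec:intro}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:profile}}

Add the same small positive number to every entry of the matrix defined by \eqref{eq:full}. This preserves the mirror symmetry. By Lemma~\ref{lem:far}(i), continuous dependence and the compactness of $\overline{\mathcal O}$, the solutions remain positive on $[0,\infty)$ and the change in $\cF$ is uniformly small. By Proposition~\ref{prop:degree}, the perturbed map has a zero. At this zero \eqref{eq:match} holds. We obtain a profile for $n_0=4N+6$ species, with all $a_{ij}>0$.

To pass from $n$ to $n+1$ species, duplicate the last component of the profile, split the last column of the matrix into two equal halves, and duplicate the last row. \qed

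\subsection{Proof of Theorem~\ref{thm:main}}

Take the matrix and the profile of Theorem~\ref{thm:profile}, and apply Theorem~\ref{thm:general} with $k=0$. Since $\varrho$ is bounded and $\bar u_i\asymp\varrho^{-\gamma}$, a small $\delta$ gives $u_i\asymp\varrho^{-\gamma}$. By \eqref{eq:lambda}, this is \eqref{eq:rate}. The same estimate shows that $\lambda^\gamma u(\lambda y,t)\to U(y)$ locally uniformly as $t\to T$. \qed

\subsection{Proof of Corollary~\ref{cor:Lq}}

Choose $\gamma\in[\gamma_0,1)$ with $\gamma q>1$. Then $\int_{-1}^1\varrho^{-\gamma q}dx\to\infty$ as $t\to T$, which settles the case of the interval. On the shell, write the radius as $x+2$. Radial solutions then solve the problem of Section~\ref{sec:method} with $k(x)=(m-1)/(x+2)$, and Theorem~\ref{thm:general} again gives $u_i\asymp\varrho^{-\gamma}$. \qed

\appendix
\section{Appendix: proofs of Lemmas~\ref{lem:far} and~\ref{lem:lin}}

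Set $\Phi=y^\gamma U$ and $m=y^{2\gamma}M$, and let $q$ be as in \eqref{eq:q}. In the variable $z=y^{2+\gamma}/(2+\gamma)$, the system \eqref{eq:ode} becomes
\[
\dot m=\Phi-q+\frac{\alpha_1m}{z},\qquad\dot q=\frac{\alpha_2m}{z^2},\qquad\text{where }\alpha_1=\frac{2\gamma-\eps}{2+\gamma},\quad\alpha_2=\frac{\eps(1+\eps)}{(2+\gamma)^2}.
\]
If $U$ has tail $U^\infty$, then integrating $\kappa'=\eps U$ shows that $q\to U^\infty$.

In both lemmas we have $\Phi=\Psi(m,z)$ for large $z$. In Lemma~\ref{lem:far}, $\Psi=\cM^{-1}(m-y^{2\gamma}e)$, where $\cM^{-1}$ is the local inverse near $U^\infty$ and $e=M-\cM(U)$ is regarded as a given function. There we set $m^\infty=\cM(U^\infty)$ and $\Gamma=J(U^\infty)^{-1}$. In Lemma~\ref{lem:lin}, $\Psi=m/(y^\gamma P)$, and we set $U^\infty=1$, $m^\infty=\lim y^\gamma P^0$ and $\Gamma=1/m^\infty$.

The eigenvalues of $\Gamma$ have positive real part. Hence the solutions under consideration satisfy
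\begin{align*}
m(z)&=m^\infty-\int_z^\infty e^{-(z'-z)\Gamma}\Big[\Psi(m,z')-\Gamma(m-m^\infty)-q+\frac{\alpha_1m}{z'}\Big]dz',\\
q(z)&=U^\infty-\alpha_2\int_z^\infty\frac{m}{z'^2}\,dz' .
\end{align*}
Insert the second equation into the first. For large $z_0$ and small $\delta$, the bracket has a small Lipschitz constant on a small ball around $m^\infty$ in the space of bounded continuous functions on $[z_0,\infty)$. It is also small at the centre of that ball. So the right side is a contraction. This gives existence, uniqueness and continuous dependence.

The perturbations in the two lemmas change this contraction by $O(\delta)$, and therefore change its fixed point by $O(\delta)$. This proves the stated bounds for large $y$. On the remaining bounded interval they follow from Gronwall's lemma. In Lemma~\ref{lem:far} one uses the local inverses of $\cM$ along $U^0$. In Lemma~\ref{lem:lin} the system is linear with integrable coefficients, which also gives continuity at $0$.

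Without perturbation, the bracket at $m=m^\infty$ is $o(1)$ in Lemma~\ref{lem:lin} and $O(1/z)$ in Lemma~\ref{lem:far}. Since $z_0$ is arbitrary, $m-m^\infty$ obeys the same bound. In particular the tail is the prescribed one. In Lemma~\ref{lem:far}(i), the bounded function $\dot m$ solves $\ddot m=(\Gamma+O(1/z))\dot m+O(z^{-2})$. Variation of constants from infinity gives $\dot m=O(z^{-2})$. Differentiating once more gives $\ddot m=O(z^{-3})$ in the same way. Since $\Phi=\cM^{-1}(m)$ and $y\partial_y=(2+\gamma)z\partial_z$, the derivative bounds follow. \qed

\end{document}
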